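\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A short proof of the relative trace formulas]{A short proof of the
relative trace formulas for obstacle scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

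\begin{document}

\begin{abstract}
We give a short proof of the relative trace formulas for finitely many
Lipschitz obstacles in $\R^d$, $d\geq2$. These are due to Hanisch, Strohmaier
and Waters for Dirichlet conditions, and to Hofmann and Strohmaier for Neumann
and transmission conditions. One argument covers all three conditions, all
masses $m\geq0$ and all exponents with $\Re(s)>0$. It rests on gluing the
resolvents of the individual obstacles with cutoff functions. No low energy
expansion is needed, and no estimate of a boundary layer operator in terms of
the spectral parameter.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview.}
The Birman--Krein formula computes the trace of $f(A)-f(A_0)$, where $A_0$ is
the free Laplacian, $A$ is the Laplacian in the presence of obstacles, and $f$
decays at infinity. The Casimir energy corresponds to $f(x)=x^{1/2}$, which
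does not decay. Hanisch, Strohmaier and Waters \cite{HSW} showed, for smooth
Dirichlet obstacles, that a trace-class operator is nevertheless obtained if
the contribution of each single obstacle is subtracted too. They expressed its
trace through a determinant of single layer operators. This trace was related
to the stress energy tensor in \cite{FS}, and the Maxwell equations were treated
in \cite{SW}. Recently Hofmann and Strohmaier \cite{HS} obtained the
corresponding formulas for Neumann and transmission conditions on Lipschitz
domains.

The determinants originate in the physics literature, where they describe
waves scattered repeatedly between the obstacles; see Kenneth and Klich
\cite{KK} and Emig, Graham, Jaffe, Kardar and Rahi \cite{EGJK,REGJK}.

The proofs in \cite{HSW,HS} express the resolvents through boundary layer
operators and then control these operators and their inverses in a sector of
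the complex plane. At high energy this takes polynomial bounds and kernel
estimates. At low energy it takes Hahn holomorphic Fredholm theory, and in
\cite{HS} also an analysis of the Neumann pole and a separate treatment of
$d=2$. For transmission conditions \cite{HS} needs in addition a block by block
computation of the trace, and the derivative of a determinant taken over a
varying subspace.

The purpose of this article is to prove the same theorems without these steps.
We work on $L^2(\R^d)$ and use three observations.
\begin{enumerate}
\item Gluing the resolvents of the single obstacles gives a parametrix whose
error $F$ is smoothing. The relative resolvent is a resolvent difference
multiplied by $F$.
\item At energy $-t$, $t\searrow0$, the relative resolvent is $O(t^{-1})$ in
operator norm, for trivial reasons, and $O(t^{-2})$ in \emph{every} Schatten
class $\mathscr I_p$, $p>0$. Its trace norm is therefore $O(t^{-1-p})$ for every
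$p>0$. This suffices for all $\Re(s)>0$, and replaces the low energy analysis.
\item The trace of the relative resolvent is the logarithmic derivative of
$\det(1-F)$, by a few lines of algebra. The identity
$\det(1+XY)=\det(1+YX)$, used at one fixed energy, turns $\det(1-F)$ into each
of the three boundary determinants.
\end{enumerate}

The tools are classical. Cutoff parametrices, and singular value bounds for
their errors, are standard in black box scattering \cite{SZ,DZ}. The
determinant $\det(1-F)$ is a version of the multiple scattering determinant of
\cite{KK,EGJK,REGJK}, and changing its representation by cyclic permutation is
familiar from that literature. The transmission operator $H_\lambda$, and the
idea of inverting it by interchanging the two media, go back to Costabel and
Stephan \cite{CS}. For fractional powers we use Balakrishnan's integral
\cite{Bal}. No result of \cite{HS,HSW,SW} is used.

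\subsection{Setting and main results.}
Let $d\geq2$, and let $\Omega_1,\ldots,\Omega_M\subset\R^d$ be bounded Lipschitz
domains with pairwise disjoint closures. Put
\[
 \Omega=\Omega^-=\bigcup_i\Omega_i,\qquad
 \Omega^+=\R^d\setminus\overline\Omega,\qquad
 \Omega_i^+=\R^d\setminus\overline{\Omega}_i .
\]
The exterior domains need not be connected. Fix $\kappa_\pm>0$ and consider the
quadratic form
\[
 \kappa_-^2\int_{\Omega^-}|\nabla u|^2+\kappa_+^2\int_{\Omega^+}|\nabla u|^2
\]
on one of the following form domains:
\begin{itemize}
\item[(D)] $H^1_0(\R^d\setminus\partial\Omega)$, with $\kappa_\pm=1$
(Dirichlet conditions);
\item[(N)] $H^1(\R^d\setminus\partial\Omega)$, with $\kappa_\pm=1$
(Neumann conditions);
\item[(T)] $H^1(\R^d)$ (transmission conditions).
\end{itemize}
Let $A\geq0$ be the associated self-adjoint operator on $L^2(\R^d)$. In the
notation of \cite{HS} it is $-\Delta_D$, $-\Delta_N$ or $-\Delta_T$. Define
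$A_i$ in the same way with $\Omega_i$ as the only obstacle, and let
$A_0=-\kappa_+^2\Delta$ with domain $H^2(\R^d)$. For $\Im(\lambda)>0$, $m\geq0$
and $\Re(s)>0$ set
\begin{align*}
 R_{\rel}(\lambda)&=(A-\lambda^2)^{-1}-(A_0-\lambda^2)^{-1}
   -\sum_{i=1}^M\bigl[(A_i-\lambda^2)^{-1}-(A_0-\lambda^2)^{-1}\bigr],\\
 R_s&=(A+m^2)^s-(A_0+m^2)^s-\sum_{i=1}^M\bigl[(A_i+m^2)^s-(A_0+m^2)^s\bigr].
\end{align*}
The domain of $R_s$ is the intersection of the domains of its terms. It
contains the dense subspace $C_c^\infty(\R^d\setminus\partial\Omega)$, which
each of $A,A_0,A_i$ maps to itself.

The results involve the single layer operator $S_\lambda$, the hypersingular
operator $N_\lambda$ and the transmission operator
\[
 H_\lambda=P^+_{\lambda/\kappa_+}\M-\M P^-_{\lambda/\kappa_-},\qquad
 \M=\begin{pmatrix}1&0\\0&\kappa_-^2/\kappa_+^2\end{pmatrix}.
\]
Here $P_\mu^\pm$ are the Calder\'on projectors, with ranges $\B_\mu^\pm$. The
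definitions are recalled in Section \ref{sec:layer}. The subscript $\diag$
denotes the block diagonal part with respect to
$\partial\Omega=\bigsqcup_i\partial\Omega_i$. Put
\[
 \mathcal Q_\lambda=
 \begin{cases}
  S_\lambda S_{\diag,\lambda}^{-1}\ \text{ on }H^{1/2}(\partial\Omega)
     &\text{in case (D)},\\
  N_\lambda N_{\diag,\lambda}^{-1}\ \text{ on }H^{-1/2}(\partial\Omega)
     &\text{in case (N)},\\
  H_\lambda H_{\diag,\lambda}^{-1}\ \text{ restricted to }\B^-_{\lambda/\kappa_+}
     &\text{in case (T)}.
 \end{cases}
\]

\begin{theorem}\label{thm:resolvent}
In each of the three cases, and for all $\Im(\lambda)>0$, the operator
$\mathcal Q_\lambda$ is well defined and $\mathcal Q_\lambda-1$ is trace class.
Its determinant has a unique holomorphic logarithm
$\Xi(\lambda)=\log\det\mathcal Q_\lambda$ on the upper half plane with
$\Xi(\rmi k)\to0$ as $k\to+\infty$. The relative resolvent is trace class, and
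\[
 \tr R_{\rel}(\lambda)=-\frac1{2\lambda}\,\Xi'(\lambda).
\]
\end{theorem}

\begin{theorem}\label{thm:trace}
In each of the three cases, and for all $m\geq0$ and $\Re(s)>0$, the operator
$R_s$ extends by continuity to a trace-class operator on $L^2(\R^d)$, and
\[
 \tr R_s=\frac{2s}{\pi}\sin(\pi s)\int_m^\infty
 \lambda(\lambda^2-m^2)^{s-1}\,\Xi(\rmi\lambda)\,\der\lambda .
\]
The integral converges absolutely.
\end{theorem}

These two statements contain Theorems 1.1--1.5 of \cite{HS}. In the course of
its proofs that paper also discusses finer properties of $\Xi$, namely an
exponential rate of decay and boundedness at zero. They are not part of those
theorems, and we neither use nor reprove them.

\subsection{Notation and conventions.}
We write $\norm{X}$ for the operator norm and $\norm{X}_p$, $p>0$, for the
Schatten quasi-norm of the class $\mathscr I_p$. The facts we need about these
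classes are listed in Appendix \ref{app}. The projection of boundary data onto
the part supported in $\partial\Omega_i$ is $q_i$, so that
$X_\diag=\sum_iq_iXq_i$. We regard $L^2(\Omega^+)$ as a subspace of
$L^2(\R^d)$. Constants $C$ may change from line to line, but never depend on
the spectral parameter.

It is convenient to use the variable $t=-\lambda^2\in\C\setminus(-\infty,0]$.
A dot denotes $\der/\der t$. Usually suppressing $t$, we write
\begin{gather*}
 L=-\kappa_+^2\Delta+t,\qquad G=(A_0+t)^{-1},\\
 W=(A+t)^{-1}-G,\qquad W_i=(A_i+t)^{-1}-G,\qquad \Sigma=\sum_iW_i .
\end{gather*}
The relative resolvent is then $\mathcal R(t):=R_\rel(\lambda)=W-\Sigma$. Since
all the operators are nonnegative,
\begin{equation}\label{eq:trivial}
 \norm{W(t)}\leq 2/t,\qquad \norm{W_i(t)}\leq 2/t\qquad\text{for }t>0 .
\end{equation}

\section{Boundary layer operators.}\label{sec:layer}

This section defines the operators in $\mathcal Q_\lambda$ and checks that the
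inverses exist. The spectral parameter is fixed throughout.

\subsection{Traces and layer potentials.}
Let $\mathscr C=H^{1/2}(\partial\Omega)\oplus H^{-1/2}(\partial\Omega)$. A
function $u\in H^1(\Omega^\pm)$ with $\Delta u\in L^2(\Omega^\pm)$ has Cauchy
data $\gamma^\pm u=(\gamma_D^\pm u,\gamma_N^\pm u)\in\mathscr C$. The Neumann
trace is defined by the first Green identity, with the normal pointing into
$\Omega^+$ on both sides. The Dirichlet trace maps $H^1(\Omega^\pm)$ onto
$H^{1/2}(\partial\Omega)$ with kernel $H_0^1(\Omega^\pm)$; see
\cite[Chapters 3 and 4]{McL}. It follows that the domain of $A$ consists of the
$u\in H^1(\R^d\setminus\partial\Omega)$ with $\Delta u\in L^2(\Omega^\pm)$ and
\begin{equation}\label{eq:bc}
 \text{(D)}\ \ \gamma_D^\pm u=0,\qquad
 \text{(N)}\ \ \gamma_N^\pm u=0,\qquad
 \text{(T)}\ \ \gamma^+u=\M\gamma^-u,
\end{equation}
and that $Au=-\kappa_\pm^2\Delta u$ in $\Omega^\pm$. The same description
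applies to $A_i$.

For $\Im(\mu)>0$ let $g_\mu(x,y)$ be the kernel of $(-\Delta-\mu^2)^{-1}$, and
define
\[
 \tilde S_\mu\psi=\int_{\partial\Omega}g_\mu(\cdot,y)\psi(y)\,\der\sigma(y),
 \qquad
 \tilde D_\mu\phi=\int_{\partial\Omega}\partial_{\nu_y}g_\mu(\cdot,y)\phi(y)\,
 \der\sigma(y),
\]
and $K_\mu(\phi,\psi)=\tilde D_\mu\phi-\tilde S_\mu\psi$. The only input from
potential theory is the following pair of mapping and jump properties
(\cite{Cos}, \cite[Theorem 6.11]{McL}, together with the exponential decay of
$g_\mu$): \emph{the map
$K_\mu:\mathscr C\to H^1(\R^d\setminus\partial\Omega)$ is bounded, and
$u=K_\mu\Phi$ satisfies}
\begin{equation}\label{eq:jump}
 (\Delta+\mu^2)u=0\ \text{ in }\R^d\setminus\partial\Omega,\qquad
 \gamma^+u-\gamma^-u=\Phi .
\end{equation}
There is no other solution of \eqref{eq:jump} in
$H^1(\R^d\setminus\partial\Omega)$, since a solution with $\Phi=0$ is an
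$L^2$-solution on all of $\R^d$. Define
\[
 S_\mu=\gamma_D^\pm\tilde S_\mu,\qquad N_\mu=\gamma_N^\pm\tilde D_\mu,\qquad
 P^\pm_\mu=\pm\gamma^\pm K_\mu .
\]
The first two do not depend on the side, by \eqref{eq:jump}. Let $\B^\pm_\mu$
be the space of Cauchy data of $H^1(\Omega^\pm)$-solutions of
$(\Delta+\mu^2)u=0$. Existence and uniqueness for \eqref{eq:jump} say that
$\mathscr C=\B_\mu^+\oplus\B_\mu^-$, with projections $P_\mu^\pm$.

\subsection{Invertibility.}

\begin{lemma}\label{lem:inv}
Let $\Im(\lambda)>0$. The operators $S_\lambda$, $N_\lambda$, $H_\lambda$ and
their diagonal parts are invertible. Both $H_\lambda$ and $H_{\diag,\lambda}$
map $\B^-_{\lambda/\kappa_-}$ onto $\B^-_{\lambda/\kappa_+}$, and
\begin{equation}\label{eq:H}
 H_\lambda=\pm P^\pm_{\lambda/\kappa_+}\M\qquad\text{on }\B^\pm_{\lambda/\kappa_-}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a=\kappa_\pm^2$ on $\Omega^\pm$. The form
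$\mathfrak a(u,v)=\int(a\nabla u\cdot\nabla\bar v-\lambda^2u\bar v)$ on
$H^1(\R^d\setminus\partial\Omega)$ satisfies
\[
 \Re\bigl(\rmi\bar\lambda\,\mathfrak a(u,u)\bigr)
 =\Im(\lambda)\int\bigl(a|\nabla u|^2+|\lambda|^2|u|^2\bigr).
\]
By the Lax--Milgram lemma and surjectivity of the Dirichlet trace, the
Dirichlet and Neumann problems in $\Omega^\pm$ are uniquely solvable in $H^1$.
So is the transmission problem with arbitrary data
$\gamma^+u-\M\gamma^-u=(\phi,\psi)$. Its weak form prescribes the Dirichlet
jump $\phi$ and requires
$\mathfrak a(u,v)=-\kappa_+^2\int_{\partial\Omega}\psi\bar v$ for all
$v\in H^1(\R^d)$.

By \eqref{eq:jump}, $\tilde S_\lambda$ is a bijection onto the solutions whose
two Dirichlet traces agree. Such a solution is determined by its trace, which
is arbitrary. Hence $S_\lambda$ is bijective. The same argument with Neumann
traces applies to $N_\lambda$.

Unique solvability of the transmission problem, and of the problem with
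$\kappa_+$ and $\kappa_-$ interchanged (which replaces $\M$ by $\M^{-1}$), means
that
\[
 \mathscr C=\B^+_{\lambda/\kappa_+}\oplus\M\B^-_{\lambda/\kappa_-}
 =\M\B^+_{\lambda/\kappa_-}\oplus\B^-_{\lambda/\kappa_+}.
\]
Thus $\M\B^\pm_{\lambda/\kappa_-}$ is a complement of the kernel of
$P^\pm_{\lambda/\kappa_+}$. Formula \eqref{eq:H} is immediate from the
definition of $H_\lambda$, and now shows that
$H_\lambda:\B^\pm_{\lambda/\kappa_-}\to\B^\pm_{\lambda/\kappa_+}$ is bijective
for both signs.

Finally, the $i$-th diagonal block of each operator is the same operator for
the single obstacle $\Omega_i$, and $\B_\mu^-$ is the direct sum of the
corresponding spaces for the $\Omega_i$. This gives the claims about the
diagonal parts.
\end{proof}

\section{Bounds on the relative resolvent.}\label{sec:bounds}

\subsection{Gluing the resolvents.}
Choose $\theta_i\in C_c^\infty(\Omega_i^+)$ equal to $1$ near
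$\overline\Omega_j$ for every $j\neq i$. For $f\in L^2(\R^d)$ we have $LW_if=0$
in $\Omega_i^+$, so $W_if$ is smooth there. We can therefore define
\begin{equation}\label{eq:F}
 F_i=L\theta_iW_i=[A_0,\theta_i]W_i,\qquad F=\sum_iF_i .
\end{equation}
The functions $F_if$ are supported in the fixed compact set
$E=\bigcup_j\supp\nabla\theta_j\subset\Omega^+$.

\begin{lemma}\label{lem:glue}
We have $W(1-F)=\Sigma$. Equivalently, $\mathcal R=WF$.
\end{lemma}

\begin{proof}
For $f\in L^2(\R^d)$ put
\[
 v=Gf+\sum_i(1-\theta_i)W_if=G(1-F)f+\Sigma f .
\]
Near $\overline\Omega_k$ we have $v=Gf+W_kf=(A_k+t)^{-1}f$ and $Ff=0$. In
$\Omega^+$ we have $Lv=f-Ff$. Hence $v$ satisfies \eqref{eq:bc}, lies in the
domain of $A$, and $(A+t)v=(1-F)f$. That is, $v=(G+W)(1-F)f$. Now compare the
two expressions for $v$.
\end{proof}

\subsection{Interior estimate.}

\begin{lemma}\label{lem:interior}
Let $U\subset\R^d$ be open, $\theta\in C_c^\infty(U)$ and $n\in\N$. Let $t$
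range over $(0,\infty)$, or over a compact subset of $\C$. Then every
$w\in L^2(U)$ with $Lw=0$ in $U$ satisfies
\[
 \norm{\theta w}_{H^n(\R^d)}\leq C(1+|t|)^{-n/2}\norm{w}_{L^2(U)} .
\]
\end{lemma}

\begin{proof}
The function $w$ is smooth. If $\theta'\in C_c^\infty(U)$ equals $1$ near
$\supp\theta$, then
\[
 (A_0+1+|t|)\,\theta w=\bigl((1+|t|-t)\theta+[A_0,\theta]\bigr)\theta'w .
\]
The operator on the right is bounded from $H^r$ to $H^{r-1}$, uniformly for $t$
in the given range. The symbol of the operator on the left is at least
$c(1+|t|)^{1/4}(1+|\xi|^2)^{3/4}$ with $c>0$. Therefore
\[
 \norm{\theta w}_{H^{r+1/2}}\leq C(1+|t|)^{-1/4}\norm{\theta'w}_{H^r}.
\]
Apply this $2n$ times with nested cutoffs.
\end{proof}

\subsection{Trace norm bounds.}

\begin{proposition}\label{prop:bounds}
The families $F_i$, $F$ and $\mathcal R$ are holomorphic on
$\C\setminus(-\infty,0]$ with values in $\mathscr I_1$. For every $0<p\leq1$
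and $n\in\N$ there is a constant $C$ such that for all $t>0$
\begin{align}
 \norm{F(t)}_p&\leq C\,t^{-1}(1+t)^{-n},\label{eq:Fbound}\\
 \norm{\mathcal R(t)}_1&\leq C\,t^{-1-p}(1+t)^{-n}.\label{eq:Rbound}
\end{align}
\end{proposition}

\begin{proof}
The family $\theta_iW_i$ is holomorphic with values in $\mathcal L(L^2)$. By
Lemma \ref{lem:interior} it is locally bounded in $\mathcal L(L^2,H^\ell)$ for
every $\ell\in\N$. Cauchy's estimates for its Taylor coefficients show that it
is holomorphic in $\mathcal L(L^2,H^\ell)$ as well. Hence $F_i$ is holomorphic
in $\mathcal L(L^2,H^\ell_E)$, where $H^\ell_E$ is the space of
$H^\ell$-functions supported in $E$. For $t>0$, Lemma \ref{lem:interior} and
\eqref{eq:trivial} give
\[
 \norm{F_i}_{L^2\to H^\ell}\leq C(1+t)\norm{\theta_iW_i}_{L^2\to H^{\ell+2}}
 \leq C\,t^{-1}(1+t)^{-\ell/2}.
\]
The inclusion $H^\ell_E\to L^2$ belongs to $\mathscr I_p$ when $\ell p>d$, by
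(A2). Taking $\ell$ large we obtain \eqref{eq:Fbound}, and holomorphy in
$\mathscr I_1$ of $F_i$, $F$ and $\mathcal R=WF$.

We now have two bounds on $\mathcal R$. The identity $\mathcal R=W-\Sigma$ gives
$\norm{\mathcal R}\leq Ct^{-1}$, and the identity $\mathcal R=WF$ gives
$\norm{\mathcal R}_p\leq Ct^{-2}(1+t)^{-n}$. Consequently
\[
 \norm{\mathcal R}_1\leq\norm{\mathcal R}^{1-p}\norm{\mathcal R}_p^{\,p}
 \leq C\,t^{-(1-p)}\,t^{-2p}(1+t)^{-np}.
\]
Since $n$ is arbitrary, this is \eqref{eq:Rbound}.
\end{proof}

\section{Relative trace formula.}

By Proposition \ref{prop:bounds} the function
\[
 \mathcal D(t)=\det\bigl(1-F(t)\bigr)
\]
is holomorphic on $\C\setminus(-\infty,0]$ and tends to $1$ as $t\to+\infty$.
We first compute its derivative and then identify it with
$\det\mathcal Q_\lambda$.

\subsection{Trace of the relative resolvent.}

\begin{proposition}\label{prop:derivative}
The function $\mathcal D$ has no zeros, and
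$\dot{\mathcal D}/\mathcal D=\tr\mathcal R$.
\end{proposition}

\begin{proof}
If $u\in H^2(\R^d)$ vanishes near $\overline\Omega_k$, then $(A_k+t)u=Lu$, and
so $W_kLu=0$. We apply this to $u=\theta_iGf$ if $i=k$, and to
$u=(1-\theta_i)Gf$ if $i\neq k$. The result is
\[
 W_kL\theta_iG=(1-\delta_{ik})W_k .
\]
The bounded operators $Z_i=L\theta_iGW_i$ therefore satisfy
$W_kZ_i=(1-\delta_{ik})W_kW_i$. With $Z=\sum_iZ_i$ it follows that
\begin{equation}\label{eq:Z}
 Z_i^2=0,\qquad FZ=\sum_{k\neq i}F_kW_i=F\Sigma-\sum_iF_iW_i .
\end{equation}

Next, $\dot W_i=G^2-(G+W_i)^2=-W_iG-W_i^2-GW_i$. Since $\dot L=1$ and
$\theta_iW_i=GF_i$, differentiating $F_i=L\theta_iW_i$ gives
\[
 \dot F_i=GF_i-F_iG-F_iW_i-Z_i .
\]
All other terms in this identity are trace class, so $Z_i$ is trace class.
Moreover $\tr Z_i=0$, because $Z_i^2=0$. Summing over $i$, and using
\eqref{eq:Z} and $\Sigma=W(1-F)$, we find
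\[
 -\dot F=[F,G]+FW(1-F)+(1-F)Z .
\]
For large real $t$ the operator $1-F$ is invertible, by \eqref{eq:Fbound}.
Jacobi's formula and cyclicity of the trace then yield
\[
 \dot{\mathcal D}/\mathcal D=-\tr\bigl((1-F)^{-1}\dot F\bigr)
 =\tr\bigl[F,(1-F)^{-1}G\bigr]+\tr(FW)+\tr Z=\tr(WF)=\tr\mathcal R .
\]
By analytic continuation $\dot{\mathcal D}=\mathcal D\tr\mathcal R$ on all of
$\C\setminus(-\infty,0]$. A solution of this linear equation that vanishes at
one point vanishes identically, so $\mathcal D$ has no zeros.
\end{proof}

\subsection{Reduction to the boundary.}

\begin{proposition}\label{prop:boundary}
For $\Im(\lambda)>0$ the operator $\mathcal Q_\lambda-1$ is trace class, and
$\det\mathcal Q_\lambda=\mathcal D(-\lambda^2)$.
\end{proposition}

\begin{proof}
Choose a space of densities $\mathcal X$, a potential $V$, a trace map $\tau$
and a space of traces $\mathcal Y$ as follows:
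\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|c}
 &\mathcal X&V&\tau&\mathcal Y&B=\tau V\\ \hline
 \text{(D)}&H^{-1/2}(\partial\Omega)&\tilde S_\lambda&\gamma_D^-
   &H^{1/2}(\partial\Omega)&S_\lambda\\
 \text{(N)}&H^{1/2}(\partial\Omega)&\tilde D_\lambda&\gamma_N^-
   &H^{-1/2}(\partial\Omega)&N_\lambda\\
 \text{(T)}&\B^-_{\lambda/\kappa_-}&K_{\lambda/\kappa_+}\M&\gamma^-
   &\B^-_{\lambda/\kappa_+}&H_\lambda|_{\mathcal X}
\end{array}
\]
The last entry is \eqref{eq:H}. The $q_i$ act on $\mathcal X$ and $\mathcal Y$.
By Lemma \ref{lem:inv}, $B_\diag:\mathcal X\to\mathcal Y$ is invertible and
$\mathcal Q_\lambda=BB_\diag^{-1}$. If $f\in L^2(\Omega^+)$ then $LGf=0$ in
$\Omega$, so $\tau G:L^2(\Omega^+)\to\mathcal Y$ is bounded. We claim that for
such $f$
\begin{equation}\label{eq:scattered}
 W_if=-VB_\diag^{-1}q_i\,\tau Gf\qquad\text{in }\Omega_i^+ .
\end{equation}

To see this put $\phi=B_\diag^{-1}q_i\tau Gf\in q_i\mathcal X$ and
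$u=Gf-V\phi$. Then $Lu=f$ off $\partial\Omega_i$, and $q_i\tau u=0$. In cases
(D) and (N) the trace in question does not jump. Thus $u$ satisfies the
boundary condition on both sides of $\partial\Omega_i$, and $u=(A_i+t)^{-1}f$.
In case (T) the interior Cauchy data of $u$ on $\partial\Omega_i$ vanish, so by
\eqref{eq:jump} its exterior Cauchy data are $-\M\phi$. By the definition of
$\mathcal X$, there is a solution of $(-\kappa_-^2\Delta+t)w=0$ in $\Omega_i$
with Cauchy data $-\phi$. As $f=0$ in $\Omega_i$, the function equal to $w$ in
$\Omega_i$ and to $u$ in $\Omega_i^+$ is $(A_i+t)^{-1}f$. This proves
\eqref{eq:scattered}.

Now define
\[
 J=\sum_iL\theta_iVB_\diag^{-1}q_i:\ \mathcal Y\to L^2(\Omega^+).
\]
By Lemma \ref{lem:interior}, $J$ maps boundedly into $H^\ell_E$ for every
$\ell$, so it is trace class. By \eqref{eq:scattered}, $F=-J\tau G$ on
$L^2(\Omega^+)$. For the product in the opposite order, use $GL=1$ on $H^2$ and
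the fact that $\theta_i=1-\delta_{ij}$ near $\overline\Omega_j$:
\[
 \tau GJ=\sum_i\tau\,\theta_iVB_\diag^{-1}q_i
 =\sum_i(1-q_i)BB_\diag^{-1}q_i=\mathcal Q_\lambda-1 .
\]
Hence $\mathcal Q_\lambda-1$ is trace class. The range of $F$ lies in
$L^2(\Omega^+)$, so $\det(1-F)$ may be computed on this subspace, and (A3)
gives
\[
 \det(1-F)=\det(1+J\tau G)=\det(1+\tau GJ)=\det\mathcal Q_\lambda .\qedhere
\]
\end{proof}

\section{Proof of main theorems.}

\begin{proof}[Proof of Theorem \ref{thm:resolvent}]
The function $\mathcal D$ has no zeros on the simply connected set
$\C\setminus(-\infty,0]$, and tends to $1$ as $t\to+\infty$. It therefore has a
unique holomorphic logarithm $h$ with $h(t)\to0$ as $t\to+\infty$. By
Proposition \ref{prop:boundary}, $\Xi(\lambda)=h(-\lambda^2)$ is the required
logarithm of $\det\mathcal Q_\lambda$. By Propositions \ref{prop:bounds} and
\ref{prop:derivative}, $R_\rel(\lambda)$ is trace class with trace
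$\dot h(-\lambda^2)=-\Xi'(\lambda)/(2\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Since $p>0$ in \eqref{eq:Rbound} may be taken arbitrarily small, the integral
\[
 I(z)=-\frac{\sin(\pi z)}{\pi}\int_0^\infty t^{z}\,\mathcal R(t+m^2)\,\der t
\]
converges in trace norm and is holomorphic for $\Re(z)>0$. We show that $I(s)$
extends $R_s$. Let $u$ be in the domain of $R_s$. For $x\geq0$ and $0<z<1$,
\[
 x^z=\frac{\sin(\pi z)}{\pi}\int_0^\infty t^{z-1}
 \Bigl(1-\frac{t}{x+t}\Bigr)\der t .
\]
Apply this to $A+m^2$, $A_0+m^2$ and $A_i+m^2$, using the spectral theorem and
Fubini's theorem. The constant term $1$ cancels in the relative combination,
and we obtain $R_zu=I(z)u$ for real $0<z<\min\{1,\Re(s)\}$. By the spectral
theorem $z\mapsto R_zu$ is holomorphic for $0<\Re(z)<\Re(s)$ and continuous up
to the line $\Re(z)=\Re(s)$. Hence $R_su=I(s)u$.

It remains to compute the trace. Integrating $\dot h=\tr\mathcal R$ from
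$+\infty$ and using \eqref{eq:Rbound} gives $|h(t)|\leq Ct^{-p}(1+t)^{-n}$ for
$t>0$, for all $0<p\leq1$ and $n\in\N$. With $p<\Re(s)<n$ we may integrate by
parts without boundary terms:
\[
 \tr I(s)=-\frac{\sin(\pi s)}{\pi}\int_0^\infty t^s\,\dot h(t+m^2)\,\der t
 =\frac{s\sin(\pi s)}{\pi}\int_0^\infty t^{s-1}h(t+m^2)\,\der t .
\]
Both integrals converge absolutely. The substitution $t=\lambda^2-m^2$ and the
identity $h(\lambda^2)=\Xi(\rmi\lambda)$ complete the proof.
\end{proof}

\appendix

\section{Trace-class operators.}\label{app}

For a compact operator $X$ between Hilbert spaces, with singular values
$s_j(X)$, we write $\norm{X}_p^p=\sum_js_j(X)^p$. We have used the following
standard facts; see \cite{Sim} for (A1), (A3) and (A4).

\begin{itemize}
\item[(A1)] For bounded $Y,Y'$ we have
$\norm{YXY'}_p\leq\norm{Y}\,\norm{X}_p\norm{Y'}$. For $0<p\leq1$ we have
$\norm{X}_1\leq\norm{X}^{1-p}\norm{X}_p^p$, because $s_j(X)\leq\norm{X}$.

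\item[(A2)] If $E\subset\R^d$ is compact and $\ell p>d$, the inclusion
$H^\ell_E\to L^2(\R^d)$ belongs to $\mathscr I_p$. Indeed, after placing $E$
inside a large cube it factors through the inclusion $H^\ell\to L^2$ on a flat
torus, whose singular values are comparable to $(1+|k|)^{-\ell}$,
$k\in\mathbb Z^d$.

\item[(A3)] If $X:\mathcal H_1\to\mathcal H_2$ is trace class and
$Y:\mathcal H_2\to\mathcal H_1$ is bounded, then $\tr(XY)=\tr(YX)$ and
$\det(1+XY)=\det(1+YX)$. A trace-class operator with $Z^2=0$ has trace zero, as
one sees in an orthonormal basis adapted to $\ker Z\oplus(\ker Z)^\perp$.

\item[(A4)] The map $X\mapsto\det(1+X)$ is continuous in trace norm. If $X(t)$
is holomorphic in $\mathscr I_1$, then $\det(1+X(t))$ is holomorphic. Wherever
$1+X$ is invertible the determinant is nonzero, and its logarithmic derivative
is $\tr\bigl((1+X)^{-1}\dot X\bigr)$ (Jacobi's formula).
\end{itemize}

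\begin{thebibliography}{99}

\bibitem{Bal}
A.~V. Balakrishnan, \emph{Fractional powers of closed operators and the
semigroups generated by them}, Pacific J. Math. \textbf{10} (1960), 419--437.

\bibitem{Cos}
M.~Costabel, \emph{Boundary integral operators on Lipschitz domains: elementary
results}, SIAM J. Math. Anal. \textbf{19} (1988), 613--626.

\bibitem{CS}
M.~Costabel and E.~Stephan, \emph{A direct boundary integral equation method
for transmission problems}, J. Math. Anal. Appl. \textbf{106} (1985), 367--413.

\bibitem{DZ}
S.~Dyatlov and M.~Zworski, \emph{Mathematical theory of scattering resonances},
Graduate Studies in Mathematics 200, American Mathematical Society, 2019.

\bibitem{EGJK}
T.~Emig, N.~Graham, R.~L. Jaffe and M.~Kardar, \emph{Casimir forces between
arbitrary compact objects}, Phys. Rev. Lett. \textbf{99} (2007), 170403.

\bibitem{FS}
Y.-L. Fang and A.~Strohmaier, \emph{A mathematical analysis of Casimir
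interactions I: The scalar field}, arXiv:2104.09763.

\bibitem{HSW}
F.~Hanisch, A.~Strohmaier and A.~Waters, \emph{A relative trace formula for
obstacle scattering}, Duke Math. J. \textbf{171} (2022), no.~11;
arXiv:2002.07291.

\bibitem{HS}
A.~Hofmann and A.~Strohmaier, \emph{Relative trace formulas for obstacle
scattering with Neumann and transmission boundary conditions},
arXiv:2605.21201 (2026).

\bibitem{KK}
O.~Kenneth and I.~Klich, \emph{Casimir forces in a T-operator approach},
Phys. Rev. B \textbf{78} (2008), 014103; arXiv:0707.4017.

\bibitem{McL}
W.~McLean, \emph{Strongly elliptic systems and boundary integral equations},
Cambridge University Press, 2000.

\bibitem{REGJK}
S.~J. Rahi, T.~Emig, N.~Graham, R.~L. Jaffe and M.~Kardar, \emph{Scattering
theory approach to electrodynamic Casimir forces}, Phys. Rev. D \textbf{80}
(2009), 085021; arXiv:0908.2649.

\bibitem{Sim}
B.~Simon, \emph{Trace ideals and their applications}, 2nd ed., Mathematical
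Surveys and Monographs 120, American Mathematical Society, 2005.

\bibitem{SZ}
J.~Sj\"ostrand and M.~Zworski, \emph{Complex scaling and the distribution of
scattering poles}, J. Amer. Math. Soc. \textbf{4} (1991), 729--769.

\bibitem{SW}
A.~Strohmaier and A.~Waters, \emph{The relative trace formula in
electromagnetic scattering and boundary layer operators}, arXiv:2111.15331.

\end{thebibliography}

\end{document}
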